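\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bc}{\mathbf{c}}\newcommand{\bt}{\mathbf{t}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}\newcommand{\br}{\mathbf{r}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\TT}{\mathbb{T}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}

\title{A short computation of the Weyl extension algebra of $GL_2(\overline{\mathbb{F}}_p)$}
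\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miemietz and Turner describing the Yoneda algebra
of the Weyl modules for $GL_2$ in characteristic $p>0$. A dg orbit category and the
K\"unneth formula reduce the problem to an algebra with $p$ simple modules. There the answer
is read off from the truncations of a single complex, for all primes at once.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{5pt}

\section{Intro.}

Let $F$ be an algebraically closed field of characteristic $p>0$ and let $G=GL_2(F)$.
Fix a block of rational representations of $G$, and list its Weyl modules as
$\Delta(1),\Delta(2),\dots$ by increasing highest weight. The subject of this paper is the
Yoneda algebra
$$\bw=\bigoplus_{\lambda,\lambda'\geq 1,\ k\geq 0}\Ext^k_G(\Delta(\lambda),\Delta(\lambda')).$$
It does not depend on the block, and the Yoneda algebra of all Weyl modules is a direct sum
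of copies of it. We write $\bw_q$ for the part with $\lambda,\lambda'\leq p^q$.

Parker found a recursion for the dimensions of these groups \cite{Pa}. The algebra itself was
determined by Miemietz and Turner \cite{MT}. They identified it with a union $\mu$ of
subalgebras of the tensor powers of one trigraded algebra $\Upsilon$, and gave a monomial
basis. That basis is analysed further in \cite{BLM}, and the quiver and
$A_\infty$-structure are studied in \cite{Cu}. The proof in \cite{MT}, the only one known
to us, develops a homological duality for certain $2$-functors and carries a tilting bimodule
across a Koszul duality. It then analyses the homology of a dg tensor algebra bimodule by
bimodule, treating $p=2$ separately.

Here we reach the same theorem by a shorter route. Like \cite{MT}, we start from the
description of the blocks of $G$ in terms of an algebra $\bc$ with $p$ simple modules and a
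tilting bimodule $\bt$ \cite{MT1,MT2}. Beyond this we use only standard homological algebra,
and no result of \cite{MT}. There are two steps.

First, we pass to the dg orbit category of the functor $\bt\otimes^L_\bc-$. The block and its
Weyl modules both appear inside a tensor power of this category, so the reduction from $\bw$
to $\Upsilon$, products included, becomes the K\"unneth formula. Second, the images of the
standard $\bc$-modules under the powers of $\bt$ turn out to be the truncations of one explicit
complex. Words in four chain maps between these truncations give a basis for the relevant
part of $\Upsilon$, with structure constants $0$ and $1$.

The complex is Green's walk around a Brauer tree \cite{Gr}, with one extra term at the start.
Complexes of this shape over $\bc$ are familiar from the work of Khovanov and Seidel
\cite{KS}. Dg orbit categories are due to Keller \cite{Ke2}. The algebraic operators and the
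form of the answer are due to Miemietz and Turner \cite{MT3,MT}.

\section{Combinatorial description of $\bw$.}\label{answer}

Let $\Gamma=\bigoplus\Gamma^{ijk}$ be a $\ZZ$-trigraded algebra, and write
$\Gamma^{i,j}=\bigoplus_k\Gamma^{ijk}$. We define
$$\Gamma^{[q]}=\bigoplus_{j_1,\dots,j_q\in\ZZ}
\Gamma^{0,j_1}\otimes\Gamma^{j_1,j_2}\otimes\dots\otimes\Gamma^{j_{q-1},j_q}.$$
This is a subalgebra of the tensor power $\Gamma^{\otimes q}$, formed with the sign rule for
the $k$-grading. In the operator notation of \cite{MT} it is
$\mathfrak{O}_F\mathfrak{O}_\Gamma^q(F[\zeta,\zeta^{-1}])$.

Throughout the paper, $n=p-1$. Let $\cP$ be the set of points $u=(s,i,j,k,t)\in\ZZ^5$ with
$1\leq s,t\leq p$ and $i\leq 1$ which are of one of the following two types.
\begin{enumerate}[(I)]
\item We have $k\geq0$, and for some integers $b\geq0$ and $\eps\in\{0,1\}$,
$$j+k-i=2b+\eps,\qquad t-s-in=2bn+\eps+k.$$
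\item We have $s+t=p+1$ and $(i,j,k)=(1-2b,1,0)$ for an integer $b$, where either $1<s<p$ and
$b\geq0$, or $s=p$ and $b=0$.
\end{enumerate}
If $t=s'$, we put $u+u'=(s,i+i',j+j',k+k',t')$.

We will construct a trigraded algebra $\Upsilon$, with orthogonal idempotents
$e_1,\dots,e_p$, whose part $\Upsilon^{\leq1}$ of $i$-degree at most $1$ has a basis of elements
$m_u\in e_s\Upsilon^{ijk}e_t$ indexed by $u\in\cP$. For $i+i'\leq1$ they multiply by the rule
\begin{equation}\label{rule}
m_um_{u'}=\begin{cases}m_{u+u'}&\text{if $t=s'$ and $u+u'\in\cP$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
As we shall see, this determines $\mu_q=\Upsilon^{[q]}$. Call
$\bu=(u_1,\dots,u_q)\in\cP^q$ a \emph{chain} if $i_1=0$ and $i_{l+1}=j_l$ for $l<q$. The elements
$m_\bu=m_{u_1}\otimes\dots\otimes m_{u_q}$, for chains $\bu$, form a basis of $\mu_q$, and
\begin{equation}\label{chainrule}
m_\bu m_{\bu'}=(-1)^{\sum_{h<l}k_lk'_h}\,m_{\bu+\bu'}
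\end{equation}
if every $u_l+u'_l$ is defined and lies in $\cP$. All other products are zero. The map
$a\mapsto e_1\otimes a$ embeds $\mu_q$ in $\mu_{q+1}$, and $\mu$ is the union of the $\mu_q$.

We identify $\bs=(s_1,\dots,s_q)\in\{1,\dots,p\}^q$ with the integer $1+\sum_l(s_l-1)p^{q-l}$,
so that such tuples are ordered lexicographically. We write
$e_\bs=e_{s_1}\otimes\dots\otimes e_{s_q}$.

\begin{thm}[Miemietz--Turner]\label{main}
There is an algebra isomorphism $\mu\cong\bw$, which restricts to $\mu_q\cong\bw_q$ for all $q$.
It takes $e_\bs$ to the identity of $\Delta(\bs)$, and the total $k$-grading to the
$\Ext$-grading.
\end{thm}

The product in \cite{MT} is written with two further coordinates and an additional sign. In the
appendix we show that it defines the same algebra $\mu$, once its indices are corrected in two
places. One correction is made in \cite{MT} itself; the other is explained in the appendix.

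\section{Example.}\label{example}

Take $p=3$ and $q=2$, and write $x^ky^\eps w^b$ for a basis element of type (I). To find
$\Ext^\bullet_G(\Delta(1),\Delta(9))$ we list the chains from $(1,1)$ to $(3,3)$. The first entry
is $xy$, with $j=0$, or $x^2$, with $j=-2$. The second must satisfy $4b+\eps+k=2$ or
$4b+\eps+k=6$ respectively. We obtain the basis
$$xy\otimes xy,\quad xy\otimes x^2,\quad x^2\otimes xyw,\quad x^2\otimes x^2w,\quad
x^2\otimes x^5y,\quad x^2\otimes x^6,$$
in degrees $2,3,3,4,7,8$. This agrees with the diagram in \cite[Section 3]{MT}.

For a product, take the chains
$$\bu=\big((1,0,1,0,2),(1,1,1,0,3)\big),\qquad \bu'=\big((2,0,-1,1,3),(3,-1,-1,0,1)\big).$$
They give elements of $\Hom_G(\Delta(1),\Delta(6))$ and $\Ext^1_G(\Delta(6),\Delta(7))$. Their sum
$\big((1,0,0,1,3),(1,0,0,0,1)\big)$ is a chain, so the product is a nonzero element of
$\Ext^1_G(\Delta(1),\Delta(7))$.

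\section{Outline.}

Section \ref{theory} proves a general statement about tensor powers of an orbit category.
Section \ref{GL2} recalls the description of the blocks of $G$, and Section \ref{walk}
introduces Green's walk. In Section \ref{reduce} we define $\Upsilon$ and prove that
$\bw\cong\bigcup_q\Upsilon^{[q]}$. In Section \ref{upsilon} we establish the basis and the
product stated in Section \ref{answer}.

\section{Orbit categories and algebraic operators.}\label{theory}

\subsection{Conventions.}
Modules are left modules and maps are written on the right, so $ff'$ means $f$ followed by $f'$.
The $j$-grading is internal, with shift $(V\sh1)^j=V^{j-1}$. The $k$-grading is homological and
governs all signs. Differentials have $(j,k)$-degree $(0,1)$, and $\HH$ denotes homology. Maps
between complexes form a complex under the supercommutator with the differential. The customary
conventions for the Yoneda product differ by factors $(-1)^{kk'}$. This is immaterial, since
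such factors are absorbed by rescaling degree $k$ by $(-1)^{k(k-1)/2}$.

\subsection{The orbit category.}
In this section $\bc$ is any finite dimensional algebra with a non-negative $j$-grading. Let
$\cC$ be the dg category of bounded complexes of finitely generated, non-negatively graded
projective $\bc$-modules. Its morphism complexes consist of all $\bc$-linear maps, and are
$jk$-graded. Let $T:\cC\to\cC$ be a dg functor, preserving $j$-degrees of maps, such that
\begin{equation}\label{ff}
\cC(Y,Y')\to\cC(TY,TY')\text{ is a quasi-isomorphism for all }Y,Y'.
\end{equation}
Following \cite[Section 5.1]{Ke2}, let $\cO$ be the dg category with the same objects as $\cC$
and with morphism complexes $\bigoplus_{i\in\ZZ}\cO^i(Y,Y')$, where
$$\cO^i(Y,Y')=\varinjlim_N\ \cC(T^NY,T^{N+i}Y').$$
The transition maps are given by $T$, and morphisms are composed by composing representatives.
The category $\cO$ is $ijk$-graded. By \eqref{ff},
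\begin{equation}\label{level}
\HH\cO^i(Y,Y')=\HH\cC(T^NY,T^{N+i}Y')\qquad\text{for every }N\geq\max(0,-i).
\end{equation}
Identity maps define invertible cycles in $\cO$,
\begin{equation}\label{units}
Y\sh1\to Y\ \text{ of degree }(0,-1,0),\qquad Y\to TY\ \text{ of degree }(-1,0,0).
\end{equation}

\subsection{Tensor powers.}
Let $\cO_q$ be the dg subcategory of $\cO^{\otimes q}$ with objects all tuples
$\bY=(Y_1,\dots,Y_q)$, and with
$$\cO_q(\bY,\bY')=\bigoplus_{j_1,\dots,j_q}\cO^{0,j_1}(Y_1,Y'_1)\otimes
\cO^{j_1,j_2}(Y_2,Y'_2)\otimes\dots\otimes\cO^{j_{q-1},j_q}(Y_q,Y'_q).$$
By the K\"unneth formula, $\HH\cO_q$ and its composition are given by the same expression with
$\HH\cO$ in place of $\cO$.

Put $\bP=(\bc,\dots,\bc)$ and $R=\cO_q(\bP,\bP)$. Then $\Phi=\cO_q(\bP,-)$ is a dg functor
from $\cO_q$ to dg $R$-modules.

\begin{prop}\label{morita}
For all $\bY,\bY'$, the functor $\Phi$ induces an isomorphism
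$$\HH\cO_q(\bY,\bY')\to\bigoplus_k\Hom_{D(R)}(\Phi\bY,\Phi\bY'[k]).$$
\end{prop}

\proof
Call $\bY$ \emph{good} if this holds for all $\bY'$. The object $\bP$ is good, since $\Phi\bP=R$.

Fix all entries of $\bY$ but the $l$th. Then $Y_l\mapsto\bY$ is a dg functor on the maps of
$j$-degree zero in $\cC$, so both sides above are cohomological functors of $Y_l$. By the five
lemma, the $Y_l$ for which $\bY$ is good are closed under shifts, cones and summands. Hence all
$Y_l$ have this property as soon as the modules $\bc\sh j$, $j\geq0$, do.

The cycles \eqref{units} give isomorphisms in $\cO_q$,
$$(\dots,Y_l\sh1,Y_{l+1},\dots)\cong(\dots,Y_l,TY_{l+1},\dots),\qquad
(\dots,Y_q\sh1)\cong(\dots,Y_q).$$
Suppose that all tuples whose first $l$ entries are $\bc$ are good, as is the case for $l=q$.
By these isomorphisms, so are all tuples $(\bc,\dots,\bc,\bc\sh j,Y_{l+1},\dots,Y_q)$ with
$j\geq0$. By the previous paragraph, so are all tuples whose first $l-1$ entries are $\bc$.
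Descending induction on $l$ finishes the proof.
\endproof

\section{Recollections on $GL_2$.}\label{GL2}

The zigzag algebra $Z$ has vertices $e_s$ for $s\in\ZZ$, arrows $\xi\in e_sZe_{s+1}$ and
$\eta\in e_sZe_{s-1}$, and relations $\xi^2=\eta^2=0$ and $\xi\eta=\eta\xi$. It is $j$-graded by
path length. Let $\sigma$ be its automorphism which sends $e_s$ to $e_{p-s}$ and exchanges $\xi$
and $\eta$. With $e=e_1+\dots+e_p$, put
$$\bc=eZe/F\xi\eta e_p,\qquad \bt=eZ\sigma(e).$$
Then $\bt$ is a graded $\bc$-$\bc$-bimodule, on which $a\in\bc$ acts from the right as
multiplication by $\sigma(a)$.

Write $P_s=\bc e_s$, with simple top $L_s$. A path $a\in e_s\bc e_{s'}$ is regarded as the map
$P_s\to P_{s'}$ given by right multiplication. We have
$$\bt\otimes_\bc P_s=P_{p-s}\quad(s<p),\qquad \bt\otimes_\bc P_p=F\eta e_0\cong L_1\sh1,$$
and $\bt\otimes_\bc-$ sends the map $a$ to $\sigma(a)$. The standard and costandard modules are
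$$\Delta_s=P_s/\bc\eta e_s,\qquad\nabla_s=eZe_{s-1}/eZ\xi e_{s-1}.$$
Thus $\Delta_s$ has basis $e_s,\xi e_s$ and $\nabla_s$ has basis $e_{s-1},\eta e_{s-1}$, where
$\xi e_1$ and $e_0$ are to be omitted. Both lie in $j$-degrees $0$ and $1$.

Given an algebra $A$, an $A$-$A$-bimodule $M$ and a non-negatively graded space $V$, put
$V(M)=\bigoplus_jV^j\otimes M^{\otimes_Aj}$. Then $\bc(M)$ is an algebra and $\bt(M)$ is a
bimodule over it. Define
$$(A_0,M_0)=(F,F),\qquad (A_{q+1},M_{q+1})=(\bc(M_q),\bt(M_q)).$$
For non-negatively graded right and left $\bc$-modules $V$ and $W$, the natural map
$V(M)\otimes_{\bc(M)}W(M)\to(V\otimes_\bc W)(M)$ is bijective, because both sides are right exact
in $W$ and agree for $W=\bc\sh j$. Hence $M_{q+1}^{\otimes i}=\bt^{\otimes i}(M_q)$. Unwinding the
recursion, we obtain as in \cite[Corollary 21]{MT3}
\begin{equation}\label{Aq}
A_q=\TT_\bc(\bt)^{[q]},
\end{equation}
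where the tensor algebra $\TT_\bc(\bt)$ has $\bt$ in $i$-degree $1$ and lies in $k$-degree $0$.

The following description of the blocks is our only input specific to $GL_2$. See
\cite[Theorem 1 and Corollaries 21, 27]{MT2}, which build on \cite{MT1}.

\begin{thm}[Miemietz--Turner]\label{blocks}
In any block of $G$, number the simple modules by increasing highest weight. The finite
dimensional modules whose composition factors are among the first $p^q$ form a category
equivalent to $A_q\text{-}\mathrm{mod}$. The $e_\bs$ are the primitive idempotents of the basic
algebra $A_q$, and the simple module numbered $\bs$ corresponds to the top $L(\bs)$ of $A_qe_\bs$.
\end{thm}

We also use two standard facts about such truncations of a highest weight category
\cite{CPS}, \cite[Chapter II.A]{Ja}. The Weyl module $\Delta(\bs)$ corresponds to the largest
quotient of $A_qe_\bs$ whose composition factors $L(\br)$ all satisfy $\br\leq\bs$, and it contains
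$L(\bs)$ once. Extension groups and their products are the same over $A_q$ as over $G$.

\section{Green's walk.}\label{walk}

\subsection{The complexes $X_g$.}
Let $v(0),v(1),v(2),\dots$ be the sequence
$$p,\quad p-1,\dots,2,1,\quad 1,2,\dots,p-1,\quad p-1,\dots,2,1,\quad\dots$$
Thus $v(r)=p-r$ for $0\leq r\leq n$, and $v(r+n)=p-v(r)$ for $r\geq1$. Put $Q_r=P_{v(r)}$, and
define $d_r:Q_r\to Q_{r+1}$ and $y_r:Q_{r+1}\to Q_r$ by the table
$$\begin{array}{c|ccc}
v(r+1)-v(r)&-1&0&1\\\hline
d_r&\eta&\xi\eta&\xi\\
y_r&\xi&1&\eta
\end{array}$$
For $g\geq0$ we obtain a complex
$$X_g=\big(Q_0\xrightarrow{d_0}Q_1\xrightarrow{d_1}\cdots\xrightarrow{d_{g-1}}Q_g\big),$$
with $Q_g$ in homological degree $0$. We keep the $j$-grading of $Q_0=P_p$, and shift the other
$Q_r$ so that every $d_r$ has $j$-degree $0$.

Define $w_r:Q_{r+2n}\to Q_r$ and $\phi_r:Q_{r+n}\to\bt\otimes_\bc Q_r$ to be the identity for
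$r\geq1$, and put $w_0=\xi$ and $\phi_0=\eta$. For all $r\geq0$ we have
\begin{equation}\label{ids}
\begin{aligned}
d_{r+1}y_{r+1}&=y_rd_r, & d_{r+2n}w_{r+1}&=w_rd_r, & y_{r+2n}w_r&=w_{r+1}y_r,\\
d_{r+n}\phi_{r+1}&=\phi_r\sigma(d_r),\quad & y_{r+n}\phi_r&=\phi_{r+1}\sigma(y_r),\quad &
w_{r+n}\phi_r&=\phi_{r+2n}\sigma(w_r).
\end{aligned}
\end{equation}
In the first identity both sides are $\xi\eta$. The other five follow from the periodicity of $v$
when $r\geq1$. When $r=0$, their two sides are both $\xi\eta$, $\xi$, $\xi\eta$, $\eta$, $\eta$
respectively. At the start of the walk we also have
\begin{equation}\label{start}
d_0y_0=0,\qquad d_{2n-1}w_0=0,\qquad d_{n-1}\phi_0=0.
\end{equation}

\begin{lem}\label{res}
\begin{enumerate}[(i)]
\item For $1\leq s\leq p$, the complex $D_s=X_{p-s}\sh{p-s}$ resolves $\Delta_s$, and
$X_{n+s-1}\sh{n+s}$ resolves $\nabla_s$.
\item The maps $\phi_r$ form a quasi-isomorphism $\phi:X_{g+n}\sh p\to\bt\otimes_\bc X_g$.
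\end{enumerate}
\end{lem}

\proof
(i) The map $d_0$ is injective. For $1\leq r<2n$, the kernel of $d_r$ is spanned by the paths in
$Q_r$ containing $\eta$, of positive length, or containing $\xi$, according as $d_r$ is $\eta$,
$\xi\eta$ or $\xi$. In each case this is the image of $d_{r-1}$. So $X_g$ resolves its homology in
degree $0$ for $g\leq2n$, and these modules are as stated.

(ii) By \eqref{ids} and \eqref{start}, $\phi$ is a chain map. It is surjective, with kernel
$Q_0\to\dots\to Q_{n-1}\to\rad Q_n$, which is exact by (i). The shift is $p$ because $Q_n$ is
generated in degree $-n$ and $\phi_0$ sends its generator to an element of degree $1$.
\endproof

By (i), $\bc$ has finite global dimension. So $\bt$ has a finite resolution $\tilde\bt$ by finitely
generated, non-negatively graded projective bimodules. From now on, $T=\tilde\bt\otimes_\bc-$.
For a bounded complex of projectives $Y$, the natural map $TY\to\bt\otimes_\bc Y$ is a
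quasi-isomorphism. Thus $\phi$ gives an isomorphism $X_{g+n}\sh p\simeq TX_g$ in the derived
category, and by iteration
\begin{equation}\label{orbit}
T^ND_s\simeq X_{p-s+Nn}\sh{p-s+Np}\qquad(N\geq0).
\end{equation}

\begin{lem}\label{tilt}
\begin{enumerate}[(i)]
\item The functor $T$ satisfies \eqref{ff}.
\item $TD_s\simeq\nabla_{p+1-s}$.
\item For $0\leq i\leq2$, the homology of $T^i\bc$ lies in $k$-degree $0$ and $j$-degrees $0,1,2$.
\end{enumerate}
\end{lem}

\proof
(i) It suffices to treat $Y=Y'=\bc$, that is, to show $\Ext^\bullet_\bc(\bt,\bt)=\bc$. As a left
module, $\bt$ is the sum of the projective-injective modules $P_1,\dots,P_{p-1}$ and of $L_1$. The
resolution $X_n$ of $L_1$ contains $P_1$ only in degree $0$. Hence $\Ext^{>0}_\bc(\bt,\bt)=0$. The
right action $\bc\to\End_\bc(\bt)$ is injective, and both sides have dimension $4p-3$.

(ii) Combine \eqref{orbit} with Lemma \ref{res}(i).

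(iii) The functor $T$ permutes the $P_s$ with $s<p$. Since $P_p=D_p$, we get
$TP_p\simeq\nabla_1$ and $T^2P_p\simeq X_{2n}\sh{2p}\simeq\nabla_p\sh1$.
\endproof

\subsection{Four chain maps.}
For every $g\geq0$ we define the following maps by their nonzero components.
\begin{itemize}
\item $x:X_{g+1}\to X_g$ is $(-1)^{g-r}$ times the identity on $Q_r$, for $r\leq g$.
\item $y:X_{g+1}\to X_g$ has components $y_r$, for $r\leq g$.
\item $w:X_{g+2n}\to X_g$ has components $w_r$, for $r\leq g$.
\item $z:X_g\to X_{g+2\rho}$ has the single component $d_g:Q_g\to Q_{g+2\rho}$. Here
$\rho\in\{1,\dots,n\}$ is determined by $n\mid g+\rho$, so that $v(g+2\rho)=v(g+1)$.
\end{itemize}

\begin{lem}\label{letters}
\begin{enumerate}[(i)]
\item The maps $x,y,w,z$ are cycles, of $(j,k)$-degrees $(0,1)$, $(2,0)$, $(2p,0)$ and $(-2\rho,0)$.
\item The maps $x,y,w$ commute with each other, and $wz=zw$ on $X_g$ for $g\geq2n$.
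\item If $p=2$ then $y^2=w$. If $p>2$ then $y^2=zw$ as maps $X_{n+1}\to X_{n-1}$.
\item For each $f\in\{x,y,w,z\}$ we have $f\phi=\phi\,(\bt\otimes f)$.
\end{enumerate}
\end{lem}

\proof
The map $x$ is the evident projection times the parity of the homological degree. So it
anticommutes with the differential, and commutes with $y$, $w$ and $\phi$, which preserve that
degree. The first row of \eqref{ids}, with \eqref{start}, says that $y$ and $w$ are chain maps and
commute. The second row gives (iv) for $y$ and $w$. The map $z$ is a chain map because
$d_{g-1}d_g=0$. It commutes with $w$ and $\phi$ by the second and fourth identities of \eqref{ids}.

For the $j$-degrees, note that the path $d_r$ has length $2$ if $r$ is a positive multiple of $n$,
and length $1$ otherwise. The lengths of $d_r$ and $y_r$ add up to $2$. The $2n$ steps from $Q_r$
to $Q_{r+2n}$, for $r\geq1$, have total length $2p$; for $r=0$ the total is $2p-1$ and $w_0$ has
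length $1$. The $2\rho-1$ steps from $Q_{g+1}$ to $Q_{g+2\rho}$ have total length $2\rho$.

It remains to prove (iii). If $p=2$, then $y_r=w_r$ for all $r$, and $y_{r+1}=1$. Let $p>2$. The
components $y_{r+1}y_r$ of $y^2$ are $\xi^2=0$ for $r<n-1$, and $\xi$ for $r=n-1$. The only
component of $zw:X_{n+1}\to X_{3n-1}\to X_{n-1}$ is $d_{n+1}w_{n-1}=\xi:Q_{n+1}\to Q_{n-1}$.
\endproof

\section{Expressing $\bw$ via $\Upsilon$.}\label{reduce}

By Lemma \ref{tilt}(i), Section \ref{theory} applies to $\bc$ and $T$. Put $D=D_1\oplus\dots\oplus D_p$
and define
$$\Upsilon=\HH\cO(D,D),$$
with $e_s$ the identity of $D_s$. The terms of $D_s$ are $P_p,\dots,P_s$, so
\begin{equation}\label{directed}
e_s\Upsilon^0e_t=0\quad(t<s),\qquad e_s\Upsilon^0e_s=Fe_s,
\end{equation}
where $\Upsilon^0=\Ext^\bullet_\bc(\bigoplus\Delta_s,\bigoplus\Delta_s)$ is the part of $i$-degree $0$.

\begin{prop}\label{finite}
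There is an isomorphism of $k$-graded algebras $\Upsilon^{[q]}\to\bw_q$ which takes $e_\bs$ to the
identity of $\Delta(\bs)$.
\end{prop}

\proof
By \eqref{level}, $\HH\cO^i(\bc,Y)=\HH(T^iY)$ for $i\geq0$. In the K\"unneth formula for $\HH R$,
Lemma \ref{tilt}(iii) forces $j_1,j_2,\dots$ in turn to lie in $\{0,1,2\}$. Hence $\HH R$ lies in
$k$-degree $0$. The homology of $T^i\bc$ in that degree is $\bt^{\otimes i}$, and composition in
$\cO$ is concatenation of tensors. So $\HH R=A_q$ by \eqref{Aq}. The quasi-isomorphisms
$R\leftarrow\tau_{\leq0}R\to A_q$ identify $D(R)$ with $D(A_q)$, preserving homology.

Let $\bD_\bs=(D_{s_1},\dots,D_{s_q})$. Then
$$\HH\Phi\bD_\bs=\bigoplus_{j_1,\dots,j_q}\HH(D_{s_1})^{j_1}\otimes\HH(T^{j_1}D_{s_2})^{j_2}
\otimes\dots\otimes\HH(T^{j_{q-1}}D_{s_q})^{j_q}.$$
By Lemma \ref{tilt}(ii), every $j_l$ is $0$ or $1$ and the homology lies in $k$-degree $0$. So
$\Phi\bD_\bs$ corresponds to an $A_q$-module $E_\bs$. The summand with all $j_l=0$ is one
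dimensional, at the vertex $\bs$. In any other summand, let $l$ be least with $j_l=1$. That summand
lies at vertices beginning with $(s_1,\dots,s_{l-1},s_l-1)$. Thus $E_\bs$ contains $L(\bs)$ once,
and its other composition factors are $L(\br)$ with $\br<\bs$.

Proposition \ref{morita} and the K\"unneth formula give isomorphisms
$$e_\bs\Upsilon^{[q]}e_\br=\HH\cO_q(\bD_\bs,\bD_\br)\cong\Ext^\bullet_{A_q}(E_\bs,E_\br),$$
compatible with products. It remains to show that $E_\bs\cong\Delta(\bs)$.

By \eqref{directed}, applied to one tensor factor after another, the groups above vanish for
$\br<\bs$. By induction, $L(\br)$ lies in the triangulated subcategory generated by the $E_{\br'}$
with $\br'\leq\br$. Therefore $\Ext^\bullet(E_\bs,L(\br))=0$ for $\br<\bs$. A nonzero vector of
$e_\bs E_\bs$ defines a map $\Delta(\bs)\to E_\bs$, whose kernel and cokernel have only composition
factors $L(\br)$ with $\br<\bs$. The vanishing of $\Hom$ makes the cokernel zero. The vanishing of
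$\Ext^1$ makes the kernel a direct summand of the indecomposable module $\Delta(\bs)$, hence zero.
\endproof

By \eqref{directed}, the map $a\mapsto e_1\otimes a$ identifies $\Upsilon^{[q]}$ with the part of
$\Upsilon^{[q+1]}$ supported on the first $p^q$ vertices.

\begin{prop}\label{limit}
The isomorphisms of Proposition \ref{finite} can be chosen compatibly for all $q$. Hence
$\bw\cong\bigcup_q\Upsilon^{[q]}$.
\end{prop}

\proof
Let $I_q$ be the nonempty set of such isomorphisms. It is a torsor under the linear algebraic group
$\Aut_q$ of those $k$-graded automorphisms of the finite dimensional algebra $\Upsilon^{[q]}$ which fix
every $e_\bs$. For $q'\geq q$, restriction gives a map $I_{q'}\to I_q$. Its image is one orbit of the
image of $\Aut_{q'}$ in $\Aut_q$. As $q'$ grows these closed subgroups decrease, so they stabilise, and
then so do the orbits. Thus the system $(I_q)$ satisfies the Mittag-Leffler condition, and its
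inverse limit is nonempty.
\endproof

\section{The algebra $\Upsilon$.}\label{upsilon}

\subsection{Words.}
Suppose that a word $f$ in the letters $x,y,w,z$ defines a map
$$X_{p-s+Nn}\to X_{p-t+(N+i)n},\qquad N\geq\max(0,-i).$$
By \eqref{level} and \eqref{orbit}, it determines an element of $e_s\Upsilon^ie_t$. By Lemma
\ref{letters}(iv), applying $T$ gives the same word at level $N+1$. So this element does not
depend on $N$, and \emph{elements defined by words multiply by concatenation}. If the map has
$j$-degree $\delta$, the shifts in \eqref{orbit} give the element $j$-degree $\delta+s-t+ip$.

For $u=(s,i,j,k,t)\in\cP$, let $m_u\in e_s\Upsilon^ie_t$ be defined by the word
$$w^by^\eps x^k\ \text{ in type (I)},\qquad zw^b\ \text{ in type (II)}.$$
In type (I) the word lowers the index of $X$ by $2bn+\eps+k=t-s-in$, as required. In type (II) we
have $\rho=s-1$, and the index drops by $2bn-2(s-1)=t-s-in$. By Lemma \ref{letters}(i), the
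$j$-degrees in the two cases are
$$2bp+2\eps+s-t+ip=i+2b+\eps-k,\qquad 2bp-2(s-1)+s-t+ip=1.$$
Hence $m_u\in e_s\Upsilon^{ijk}e_t$.

\subsection{A basis.}
\begin{prop}\label{basis}
The elements $m_u$, $u\in\cP$, form a basis of $\Upsilon^{\leq1}$.
\end{prop}

\proof
Let $i\leq0$ and $g=p-s-in$. Taking $N=-i$, we have $e_s\Upsilon^ie_t=\HH\Hom_\bc(X_g,\Delta_t)$.
The complex $\Hom_\bc(X_g,\Delta_t)$ has one basis vector $f_r:Q_r\to\Delta_t$ for each $r\leq g$ with
$v(r)\in\{t,t-1\}$. It is given by the path $e_t$ or $\xi e_t$, and has $k$-degree $g-r$. The positions
at which the walk takes these values are
\begin{enumerate}[(a)]
\item $r=p-t+\eps+2bn$, with $b\geq0$ and $\eps\in\{0,1\}$;
\item if $1<t<p$, the pairs $r,r+1$ with $r=t-1+(2b-1)n$ and $b\geq1$, where the walk climbs from
$t-1$ to $t$.
\end{enumerate}
The differential sends $f_{r+1}$ to $\pm d_rf_{r+1}$. Since $\eta$ kills $\Delta_t$, this is nonzero
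only if $d_r=\xi$ and $v(r+1)=t$. That happens exactly at the pairs (b), where the result is $\pm f_r$.
So the homology has a basis consisting of the $f_r$ with $r\leq g$ as in (a), together with $f_g$ if
$g$ is the first member of a pair (b).

Putting $k=g-r$, the positions $r\leq g$ in (a) correspond bijectively to the points of type (I) with
the given $s,i,t$. Consider the component $Q_r\to Q_{p-t}$ of $w^by^\eps x^k$. Up to sign it is a
product of identity maps and at most one of $w_0$ and $y_{p-t}$, so it is $\pm1$ or $\pm\xi$. Hence
$m_u=\pm f_r$.

The equation $g=t-1+(2b-1)n$ reads $p+1-s-t=(2b-1+i)n$. For $1<t<p$ the left side has absolute value
less than $n$. So the equation holds precisely when $s+t=p+1$ and $i=1-2b$, that is, at a point of
type (II). There $zw^b$ has the single component $d_g=\xi$, so $m_u=f_g$.

Finally let $i=1$. Then $e_s\Upsilon^1e_t=\HH\Hom_\bc(D_s,\nabla_{t'})$ with $t'=p+1-t$. This complex
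is zero if $s>t'$. If $s<t'$, it has two basis vectors, joined by the differential. If $s=t'$, it is
spanned by the map $P_s\to\nabla_s$ with $e_s\mapsto\eta e_{s-1}$. That map is given by $z$ when $s>1$
and by the empty word when $s=1$, and these are exactly the $m_u$ with $i=1$.
\endproof

\subsection{The product.}
\begin{prop}\label{product}
Formula \eqref{rule} holds for all $u,u'\in\cP$ with $i+i'\leq1$.
\end{prop}

\proof
We may assume $t=s'$. Put $u''=u+u'$. If $u''\notin\cP$, the product lies in a graded piece which is
zero by Proposition \ref{basis}. So assume $u''\in\cP$. The two quantities
$$\ell=j+k-i,\qquad\theta=n\ell-(t-s-in-k)$$
are additive, and
$$(\ell,\theta)=\big(2b+\eps,\,(n-1)\eps\big)\ \text{ in type (I)},\qquad
(\ell,\theta)=\big(2b,\,2(s-1)\big)\ \text{ in type (II)}.$$
We apply Lemma \ref{letters}(ii) and (iii) in four cases.

\emph{Both factors have type (I), and $\eps+\eps'\leq1$.} The concatenated word rearranges to the word
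of $u''$.

\emph{Both factors have type (I), and $\eps=\eps'=1$.} Now $\ell''=2(b+b'+1)$ and $\theta''=2(n-1)$. If
$p=2$, then $u''$ has type (I) and we use $y^2=w$. If $p>2$, then $u''$ has type (II), with $s=p-1$,
$t'=2$ and $k=k'=0$. At the level $N=-i''$ the product is a map to $X_{n-1}$, and it equals
$w^{b+b'}y^2=w^{b+b'}zw=zw^{b+b'+1}$.

\emph{One factor has each type.} If the factor of type (I) had $\eps=1$, then $\ell''$ would be odd and
$\theta''>n-1$, which is impossible. So $\ell''$ is even and $\theta''>0$, whence $u''$ has type (II)
and $k=k'=0$. The factor of type (I) is then a power of $w$, and the product is $zw^{b+b'}$.

\emph{Both factors have type (II).} Then $\ell''$ is even and $\theta''>0$, so $u''$ has type (II) and
$i''$ is odd. But $i$ and $i'$ are both odd, so this case does not occur.
\endproof

\subsection{Proof of Theorem \ref{main}.}
Every point of $\cP$ has $j\leq1$. This is clear in type (II). In type (I) we have
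$j=(2b+i)+\eps-k$ and $(2b+i)n=t-s-k-\eps\leq n-k-\eps$. So either $2b+i\leq0$, or $2b+i=1$ and
$k=\eps=0$.

By induction on $l$, the $l$th tensor factor of $\Upsilon^{[q]}$ therefore involves only
$\Upsilon^{\leq1}$. Thus the $m_\bu$ form a basis of $\Upsilon^{[q]}$, by Proposition \ref{basis}.
Consider a product $m_\bu m_{\bu'}$. If $i_l+i'_l\leq1$ for all $l$, Proposition \ref{product} and the
sign rule give \eqref{chainrule}. Otherwise take the least $l$ with $i_l+i'_l=2$. The $(l-1)$th factor
of the product lies in $\Upsilon^{\leq1}$ and has $j$-degree $2$, so it vanishes.

Hence $\Upsilon^{[q]}$ is the algebra $\mu_q$ described in Section \ref{answer}. Propositions
\ref{finite} and \ref{limit} now give the theorem. \qed

\section*{Appendix: Signs.}

We check that our $\mu$ is the algebra of \cite[Theorem 1]{MT}. There the basis of $\Upsilon^{\leq1}$ is
indexed by points $(s,i,j,k,a,b,t)$ \cite[Section 9.8]{MT}.

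{\bf The index set.} Put $a=-i-b$. The equations of type (I) become
$$j=2\eps-(t-s)-p(a-b),\qquad k=t-s-\eps+n(a-b).$$
Together with $k\geq0$, they describe the points of \cite{MT} with $i\leq0$ and $a\geq b$, in the form
given in \cite[Section 5]{BLM}. The remaining points of type (I) have $a=b-1$ and $(s,t)=(1,p)$. With
the points of type (II), they make up the points of \cite{MT} having $a=b-1$ or $i=1$. So forgetting $a$
and $b$ identifies the two index sets.

{\bf The case $p=2$.} The elements of type (I) are the monomials $x^ky^\ell$ with $k+\ell=t-s-i$, and
they multiply as in a polynomial ring. This is the description in \cite[Section 9.7]{MT}.

{\bf The case $p>2$.} Put $\beta=b-1$ at the points of type (II) with $s=p-1$, and $\beta=b$ elsewhere.
Put $\alpha=-i-\beta$. For $i\leq0$, the pair $(\alpha,\beta)$ is the pair $(a,b)$ of \cite{MT}, as
corrected at the end of Appendix 3 there. For $i=1$ the printed values are $a=b=0$, and we use
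$(\alpha,\beta)$ instead. The printed values cannot be intended: they would make the product in our
Section \ref{example} vanish, contrary to \cite[Sections 3 and 9.6]{MT}.

The rule of \cite{MT} is then \eqref{rule}, with the extra condition that $\alpha$ be additive and the
extra sign
$$(-1)^{(\alpha+\beta)j'_0+\beta\alpha'}.$$
Here $j_0$ is an auxiliary degree, and $j_0\equiv t-s\pmod2$ by the equations of the polytopes in
\cite[Section 9.8]{MT}. The cases in the proof of Proposition \ref{product} show that $\beta$, and
hence $\alpha$, is additive on every nonzero product. So the extra condition is automatic. The exponent
of the sign is congruent modulo $2$ to
$$i(t'-s')+\beta i'+\beta\beta'.$$

Since $p$ is odd, every point of $\cP$ satisfies $j\equiv i+t-s\pmod2$. So in a chain,
$i_l\equiv\sum_{h<l}(t_h-s_h)$. Define
$$\kappa(\bu)=\sum_l\Big(i_lt_l+\beta_l\sum_{h<l}(t_h-1)+\tfrac12\beta_l(\beta_l-1)\Big).$$
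Whenever $m_\bu m_{\bu'}\neq0$, we have $t_l=s'_l$ for all $l$, and so
$$\kappa(\bu+\bu')-\kappa(\bu)-\kappa(\bu')\equiv
\sum_l\big(i_l(t'_l-s'_l)+\beta_li'_l+\beta_l\beta'_l\big)\pmod2.$$
Thus $m_\bu\mapsto(-1)^{\kappa(\bu)}m_\bu$ is an isomorphism between our $\mu_q$ and that of \cite{MT}.
It commutes with the embeddings $\mu_q\to\mu_{q+1}$, so it identifies the two algebras $\mu$.

\section*{Index of Notation}
\noindent\begin{tabular}{lll}
{\bf Symbol}&{\bf Meaning}&{\bf Section}\\
$n$, $\Gamma^{[q]}$, $\cP$, $\mu$ & $p-1$, and the combinatorial model & \ref{answer}\\
$\cO$, $\cO_q$, $R$, $\Phi$ & orbit category and its tensor powers & \ref{theory}\\
$\bc$, $\bt$, $A_q$ & algebras and bimodule describing a block & \ref{GL2}\\
$X_g$, $D_s$, $T$, $x,y,w,z$ & the walk, the tilting functor, chain maps & \ref{walk}\\
$\Upsilon$ & orbit algebra of the standard $\bc$-modules & \ref{reduce}
\end{tabular}

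\end{document}
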